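\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{statement}{\bf Statement}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{remark}{\sc Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}^+}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\begin{center}
{\bf Sharp Convergence Rates for the Janashia--Lagvilava Method\\
of Matrix Spectral Factorization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip+0.8cm
{\bf {\em Abstract}---The error of the Janashia--Lagvilava method is bounded,
with an absolute constant, for every matrix spectral density that admits
spectral factorization. The bound has the exact worst-case order. It leads to
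minimax rates for singular densities of finite smoothness and to exponential
convergence for all analytic densities. Convergence almost everywhere may fail.}

\vskip+0.2cm
{\bf {\em Index Terms}---Matrix spectral factorization, rate of convergence.}

\vskip+1cm

\section{Introduction}

Matrix spectral factorization is a basic step in prediction, filtering and
control. The method of Janashia and Lagvilava, introduced for $2\times2$
matrices in \cite{JL} and extended to arbitrary order in \cite{JLE}, applies
to every density $S$ that has a spectral factor. Its main theorem
\cite[Theorem 2]{JLE} asserts that certain polynomial unitary matrix functions
converge in measure. It gives no rate, although one is announced there under
restrictions on $S$. The only rate for the method known to us is due to
Ephremidze and Fujii \cite{EF}: for $2\times2$ densities with $S^{-1}\in L_1$,
the $L_1$ error is $O(\tau^{1/2})$, where $\tau$ is the $L_2$ norm of the
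discarded Fourier tail. Implementation and speed are treated in \cite{ESaS},
\cite{WEGV}. Continuity of the factorization map was established in \cite{B},
\cite{EJL} and quantified by Ephremidze, Shargorodsky and Spitkovsky
\cite{ESS}. Their constants grow with the order of $S$, and they bound the
squared error by at best the first power of the $L_1$ perturbation of $S$, so
they also stop at $\tau^{1/2}$. For Lipschitz estimates in the related setting
of nonlinear Fourier series, under uniform nondegeneracy, see \cite{ABOT}.

The present paper determines the rate with no restriction on $S$ or on its
order. The squared error of the computed unitary factor is at most
$96\,\cC_S(\tau^2)$, where $\cC_S(\delta)$ is Shannon's water-filling capacity
for noise spectrum $S$ and signal power $\delta$. A slightly refined form of
this bound has the exact worst-case order (Theorems 1 and 2). For data of
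smoothness $s$ with singularities of order $k$, the error is $O(N^{-\gamma})$
with
$$\gamma=\max\Big\{s-k,\ \frac{s}{2k+1}\Big\},$$
and no method using as many Fourier coefficients has a better rate. For
analytic $S$ the convergence is exponential, and zeros of $\det S$ on the
circle do not affect the exponent (Theorem 3). Finally, convergence in measure
in \cite{JLE} cannot be replaced by convergence almost everywhere (Theorem 4).

The main idea is to show that the method exactly factorizes a nearby density,
and to compare both spectral factors with the factor of the average of the two
densities. The errors of the successive steps are then estimated all at once,
so they do not compound.

\section{Formulation of the problem}

A {\em spectral density} is an $r\times r$ matrix function $0<S\in L_1(\T)$
with $\log\det S\in L_1(\T)$. By the Wiener--Masani theorem \cite{WM},
$S=S^+(S^+)^*$, where $S^+\in H_2$ has an outer determinant. This factor is
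unique up to a constant unitary matrix on the right, and $S^+$ always denotes
the one with $S^+(0)>0$. One also has $S=MM^*$, where $M\in L_2$ is lower
triangular and its diagonal entries $f_1,\dots,f_r$ are outer and positive at
$0$ (see \cite[Sect.~6]{JLE}). Write the $m$th row of $M$ as
$(\xi_m,f_m,0,\dots,0)$. The method takes $M$ as given and approximates
$$U=M^{-1}S^+,$$
which is unitary and has determinant $1$.

For a row $\zeta$ of length $m-1$, put
$$F[\zeta,f]=\begin{pmatrix}I_{m-1}&0\\ \zeta&f\end{pmatrix}.$$
Let $\cP_N$ be the trigonometric polynomials of degree at most $N$, and $P_N$
the Fourier projection onto them. Theorems 1 and 2 of \cite{JLE} read as
follows.

\smallskip
{\bf Janashia--Lagvilava--Ephremidze Theorem:}
(i) Let $F=F[\zeta,f]\in L_2$, with $f$ outer and $f(0)>0$. Then the unitary
matrix function $U_F=F^{-1}(FF^*)^+$ has determinant $1$, its first $m-1$ rows
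are in $H_\infty$, and so is the conjugate of its last row.

(ii) Let $G=F[\zeta',g]\in\cP_N$, where $g$ is an analytic polynomial, not
necessarily outer, with $g(0)>0$. Then one can explicitly construct a unitary
$U_G\in\cP_N$ with the same three properties, such that $GU_G\in H_2$ and
$(GU_G)(0)>0$.

(iii) If such matrix functions $G$ tend to $F$ in $L_2$, then $U_G\to U_F$ in
measure and $GU_G\to FU_F$ in $H_2$.

\smallskip
We use (i) and (ii), and sharpen (iii). The complete method fixes positive
integers $N_2,\dots,N_r$, called the {\em orders}, sets $V_1=1$, and computes
\begin{equation}\label{alg}
\zeta_m=\xi_mV_{m-1},\quad F_m=F[\zeta_m,f_m],\quad
V_m=\diag(V_{m-1},1)\,U_{P_{N_m}F_m}
\end{equation}
for $m=2,\dots,r$. Its output is $\hat U=V_r$ and $\hat S^+=M\hat U$. We call
the orders {\em graded} if $N_m=(m-1)N$. The problem is to estimate
$$\err=\min_C\|\hat UC-U\|,$$
where $C$ runs over the constant unitary matrices and $\|\cdot\|$ is the $L_2$
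norm.

This quantity controls the error of the spectral factor. Indeed, for
$X=\hat UC-U$ we have $XX^*\le4I$ and $M^*M\le\lambda I+(M^*M-\lambda I)_+$.
Hence, for the best $C$,
\begin{equation}\label{transfer}
\|\hat S^+C-S^+\|^2\le\lambda\,\err^2+4\int\tr(S-\lambda I)_+,\qquad\lambda>0.
\end{equation}
In particular, $\|\hat S^+C-S^+\|\le\|S\|_\infty^{1/2}\err$ for bounded $S$.

\section{Notation and Conventions}

Integrals are taken over $\T$ with normalized measure. For a matrix $X$, $|X|$
is the Frobenius norm and $X_{[m]}$ is the leading $m\times m$ block. For a
matrix function, $\|X\|^2=\int|X|^2$, $\|X\|_\infty$ is the essential supremum
of the operator norm, and $c_n(X)$ is the $n$th Fourier coefficient. The
Fourier projections $P_{<n}$, $P_{\ge n}$, $P_{>n}$ keep the indicated
frequencies. The letters $K$ and $c$ denote positive constants that may change
from line to line.

We write $\cN$ for the Smirnov class. It is an algebra that contains all $H_p$
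and the entries of $(S^+)^{-1}$, and $\cN\cap L_p=H_p$ (see \cite[Ch.~II]{G}).
If $W$ is a unitary matrix function and $\sigma_j$ are the singular values of
$c_0(W)$, then
\begin{equation}\label{dist}
\min_C\|W-C\|^2=2\sum\nolimits_j(1-\sigma_j).
\end{equation}

The tails discarded in \eqref{alg}, their total size, and the tails of $M$ are
denoted by
$$\eta_m=P_{<-N_m}\zeta_m,\qquad\tau^2=\sum_{m=2}^r\|\eta_m\|^2,\qquad
\varepsilon_n=\|P_{<-n}M\|.$$

The {\em capacity} of a spectral density is
$$\cC_S(\delta)=\sup\Big\{\int\log\frac{\det(S+\Phi)}{\det S}:\
\Phi\ge0,\ \int\tr\Phi\le\delta\Big\}.$$
This is the water-filling functional of information theory \cite{Sh}. Let $S'$
be the Schur complement of the entry $s_{11}$ in $S$; for $r=2$ it equals
$|f_2|^2$. Since $\det(S+\diag(0,\Phi))=s_{11}\det(S'+\Phi)$, we have
$\cC_{S'}\le\cC_S$.

\begin{statement}
For every $\lambda>0$,
\begin{equation}\label{cap}
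\cC_S(\delta)\le\frac{\delta}{\lambda}+\int\tr\log^+(\lambda S^{-1}).
\end{equation}
Consequently, $\cC_S(\delta)\to0$ as $\delta\to0$ for every spectral density.
\end{statement}

\begin{proof}
Put $S_\lambda=S+(\lambda I-S)_+$. Then
$\log\det(S+\Phi)\le\log\det(S_\lambda+\Phi)\le\log\det S_\lambda+\tr\Phi/\lambda$,
which gives \eqref{cap}. The integral in \eqref{cap} tends to $0$ with
$\lambda$ by dominated convergence, because
$\tr\log^+S^{-1}=\tr\log^+S-\log\det S$ is integrable.
\end{proof}

\section{Mathematical Background and Main Results}

Only the negative tail of $\zeta$ is lost in a step of the method (compare the
descriptions in \cite{EF}, \cite{ESaS}).

\begin{lemma}
Let $F=F[\zeta,f]$ be as in {\rm(i)}, and let $G=F[P_{\ge-N}\zeta,f]$. Then
$U_{P_NF}=U_G$.
\end{lemma}

\begin{proof}
All frequencies of $G-P_NF$ exceed $N$, so $(G-P_NF)U_{P_NF}\in tH_2$. Thus
$GU_{P_NF}$ lies in $H_2$, is positive definite at $0$, and has the outer
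determinant $f$. It therefore equals $(GG^*)^+$.
\end{proof}

The next lemma is the main tool. Comparing a trace with a determinant at the
origin is a device familiar from the continuity proofs \cite{B}, \cite{EJL}.
When the diagonal entries are outer, $D$ below is the integral of the
log-determinant divergence studied in \cite{Sra}.

\begin{lemma}
Let $A,B\in L_2$ be lower triangular, with diagonal entries $a_j,b_j\in H_2$
that are positive at $0$. Let $U_1,U_2$ be unitary matrix functions of
determinant $1$ such that $AU_1$ and $BU_2$ lie in $H_2$ and are positive
definite at $0$. Then
$$\|U_1-U_2\|^2\le16D,\quad\text{where}\quad
D=\int\log\det\frac{AA^*+BB^*}2-\sum_j\log\big(a_j(0)b_j(0)\big).$$
\end{lemma}

\begin{proof}
The function $H=(AA^*+BB^*)/2$ is a spectral density. Put $\alpha=(H^+)^{-1}A$
and $\beta=(H^+)^{-1}B$, so that $\alpha\alpha^*+\beta\beta^*=2I$. Then
$\alpha U_1\in\cN\cap L_\infty=H_\infty$. Its value at $0$ is a product of two
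positive definite matrices, so it has positive eigenvalues. Applying
$x\ge1+\log x$ to them, we obtain
$$\tr(\alpha U_1)(0)\ge r+\log\det(\alpha U_1)(0)
=r+\sum_j\log a_j(0)-\frac12\int\log\det H,$$
where $r$ is the size of the matrices. The same holds for $\beta U_2$, with
$b_j$ in place of $a_j$. Hence
\begin{equation}\label{first}
\|\alpha-U_1^*\|^2+\|\beta-U_2^*\|^2
=4r-2\tr(\alpha U_1)(0)-2\tr(\beta U_2)(0)\le2D.
\end{equation}
For $\sigma=(\alpha+\beta)/2$ we have
$I-\sigma\sigma^*=\frac14(\alpha-\beta)(\alpha-\beta)^*$. Therefore
$$\tfrac14|\alpha-\beta|^2\le-\log\det\sigma\sigma^*
=\log\det H-2\sum_j\log\Big|\frac{a_j+b_j}2\Big|.$$
By Jensen's inequality,
$$2\int\log\Big|\frac{a_j+b_j}2\Big|\ge2\log\frac{a_j(0)+b_j(0)}2
\ge\log\big(a_j(0)b_j(0)\big).$$
Thus $\|\alpha-\beta\|\le2\sqrt D$. Together with \eqref{first}, this gives
$\|U_1^*-U_2^*\|\le\sqrt2\sqrt{2D}+2\sqrt D=4\sqrt D$.
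\end{proof}

The following inequality keeps our constants independent of $r$.

\begin{lemma}
If $E$ is a nilpotent matrix, then
$$\log\det\frac{I+(I+E)(I+E)^*}2\le6\log\det(I+EE^*).$$
\end{lemma}

\begin{proof}
Let $h(z)$ be the left-hand side with $zE$ in place of $E$. The matrix under
the determinant is
$$I+\tfrac12(zE+\bar zE^*)+\tfrac12|z|^2EE^*=Y(z)Y(z)^*,\qquad
Y(z)=\big(I+\tfrac z2E,\ \tfrac z2E\big).$$
By the Cauchy--Binet formula, $e^{h}$ is a sum of squared moduli of
polynomials, one of which is $\det(I+zE/2)=1$. So $h$ is subharmonic and
nonnegative. By concavity of $\log\det$, its mean over $|z|=\sqrt2$ is at most
$\log\det(I+EE^*)$. The Poisson kernel of this circle at the point $1$ is at
most $(\sqrt2+1)/(\sqrt2-1)<6$, which gives the bound for $h(1)$.
\end{proof}

The last lemma of this section is proved in Appendix B.

\begin{lemma}
If $W$ is an $r\times r$ unitary matrix function with $\det W=1$, then
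$\min_C\|W-C\|\le K_r\|P_{<0}W\|$, where $K_r$ depends only on $r$.
\end{lemma}

We now state the results. The first concerns a single step and is the
quantitative form of (iii).

\begin{theorem}
Let $F=F[\zeta,f]$ be as in {\rm(i)}, of any size $m\ge2$.

{\bf(a)} If $G=F[\zeta',f]\in L_2$ and $\psi=|\zeta-\zeta'|/|f|$, then
$$\|U_G-U_F\|^2\le\min\Big\{2\int\psi^2,\ 16\int\log\big(1+\psi^2/4\big)\Big\}.$$
In particular, this bound holds for $\|U_{P_NF}-U_F\|^2$ with
$\psi=|P_{<-N}\zeta|/|f|$. The constant $2$ is best possible.

{\bf(b)} If $G$ is as in {\rm(ii)} and
$\mathcal E:=\int\log(1+|G-F|^2/|f|^2)\le1/8$, then
$\|U_G-U_F\|^2\le64\,\mathcal E$.

{\bf(c)} For every $f$, $N$ and $\delta>0$, with $\cC=\cC_{|f|^2}(\delta)$,
$$4\big(1-e^{-\cC/2}\big)\le
\sup\big\{\|U_{P_NF}-U_F\|^2:\ \|P_{<-N}\zeta\|^2\le\delta\big\}\le16\,\cC.$$
\end{theorem}

Since $\mathcal E\le\cC_{|f|^2}(\|G-F\|^2)$, part {\bf(b)} and Statement 1
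imply (iii); the convergence of $GU_G$ follows as in \eqref{transfer}.

\begin{theorem}
{\bf(a)} For every spectral density $S$ of any size $r\ge2$, and for all
orders,
$$\err^2\le96\,\cC_{S'}(\tau^2)\le96\,\cC_S(\tau^2).$$
If the orders are graded, then $\tau\le\varepsilon_N$.

{\bf(b)} Fix the orders, a number $\delta>0$, and any spectral density $S'$ of
size $r-1$. Let $\tau_0$ be the value of $\tau$ for $\diag(1,S')$. Over all
$S$ with Schur complement $S'$ and $\tau^2\le\tau_0^2+\delta$, we have
$$\sup\err^2\ge2\Big(1-\exp\Big(-\frac{\cC_{S'}(\delta)}{2(r-1)}\Big)\Big).$$
\end{theorem}

Here $\tau_0=0$ for diagonal $S'$, and $\tau_0\to0$ as the orders grow for
every $S'$ (Remark 1). Thus, for fixed $r$ and small $\delta$, the bound in
{\bf(a)} has the exact worst-case order, whatever $S'$ is.

If $S^{-1}\in L_p$, $p>0$, then \eqref{cap} and $\log^+x\le x^p/p$ give
$\err=O(\tau^{p/(p+1)})$. The case $r=2$, $p=1$ yields the order found in
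\cite{EF}.

For $s>0$, $k\ge0$, $\Lambda>0$ and a finite nonempty set $Z\subset\T$, let
$\mathcal S(s,k,\Lambda,Z)$ be the class of $r\times r$ densities with
$$\Lambda^{-1}\operatorname{dist}(t,Z)^{2k}I\le S(t)\le\Lambda I,\qquad
\varepsilon_n\le\Lambda n^{-s}\quad(n\ge1).$$
For graded orders put $L=N_2+\dots+N_r=r(r-1)N/2$.

\begin{theorem}
{\bf(a)} If $S$ and $S^{-1}$ are bounded and the orders are graded, then
$$\|U-P_LU\|\le\err\le
10\big(\|S\|_\infty\|S^{-1}\|_\infty\big)^{1/2}\|U-P_NU\|.$$
For $r=2$ we have $L=N$, so this gives the exact order for each such $S$.

{\bf(b)} For graded orders, $\err\le KN^{-\gamma}$ uniformly on
$\mathcal S(s,k,\Lambda,Z)$, where
$$\gamma=\frac s{2k+1}\ \ \text{if }s\le k+\tfrac12,\qquad
\gamma=s-k\ \ \text{if }s\ge k+\tfrac12.$$
Conversely, let $\Lambda$ be large enough in terms of $s$ and $k$. Then every
method that determines $\hat U$ from the coefficients $c_j(M)$, $j\ge-n$, has
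error at least $cn^{-\gamma}$ on some member of the class, both for $U$ and
for $S^+$. The method \eqref{alg} is of this kind with $n=L$, so its rate is
minimax optimal.

{\bf(c)} Let $S$ extend holomorphically to $\rho<|z|<1/\rho$, and let
$\det S_{[m]}(z)\ne0$ for $\rho<|z|<1$ and $m\le r-1$. If
$N_2=\dots=N_r=N$, then
$$\limsup_{N\to\infty}\err^{1/N}\le\rho.$$
Every real-analytic density satisfies the hypotheses with some $\rho<1$, and
equality can occur for each $\rho\in(0,1)$.
\end{theorem}

\begin{theorem}
There is a continuous function $\zeta$ such that, for $F=F[\zeta,1]$ of size
$2$, the sequence $U_{P_NF}(t)$ diverges for almost every $t\in\T$.
\end{theorem}

Upper bounds are proved in Sects.~5 and 6, lower bounds in Sect.~7, and
Theorem 4 in Appendix A.

\section{Proof of the Upper Bounds in Theorem 1}

For $G=F[\zeta',g]$, write
$FF^*+GG^*=\frac12(F+G)(F+G)^*+\frac12(F-G)(F-G)^*$ and take the Schur
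complement of the block $I_{m-1}$. This gives
\begin{equation}\label{detH}
\det\frac{FF^*+GG^*}2=\Big|\frac{f+g}2\Big|^2+\frac{|G-F|^2}4.
\end{equation}
If $g=f$, then Lemma 2 applies with $D=\int\log(1+\psi^2/4)$, because $f$ is
outer. This proves the logarithmic bound in {\bf(a)}. With Lemma 1, it also
proves the upper bound in {\bf(c)}.

For the other bound in {\bf(a)} we may assume $\psi\in L_2$. We have
$F^{-1}G=I+E$, where $E^2=0$ and $|E|=\psi$. Put
$$W=U_F^*U_G,\quad X_1=U_F^*EU_G,\quad X_2=U_F^*E^*U_G,\quad
Y=(FU_F)^{-1}GU_G.$$
Then $Y=W+X_1$ and $(Y^{-1})^*=W-X_2$. Both $Y$ and $Y^{-1}$ lie in
$\cN\cap L_2=H_2$. Hence $c_n(W)=-c_n(X_1)$ for $n<0$, and $c_n(W)=c_n(X_2)$
for $n>0$.

For $n=0$ we use a Sylvester equation, as in Li's multiplicative perturbation
bound for the polar factor \cite{Li}. Let $A_0=(FU_F)(0)$, $B_0=(GU_G)(0)$ and
$\Omega=c_0(W)-I$. Then $c_0(W+X_1)=A_0^{-1}B_0$ and
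$c_0(W-X_2)=A_0B_0^{-1}$, whence
$$A_0\Omega+\Omega B_0=-A_0c_0(X_1)+c_0(X_2)B_0.$$
Take orthonormal eigenbases of $A_0>0$ on the left and of $B_0>0$ on the
right. In these bases each entry of $\Omega$ is a convex combination of the
corresponding entries of $-c_0(X_1)$ and $c_0(X_2)$. So
$|\Omega|^2\le|c_0(X_1)|^2+|c_0(X_2)|^2$. Summing over $n$, we get
$\|W-I\|^2\le\|X_1\|^2+\|X_2\|^2=2\int\psi^2$.

To prove {\bf(b)}, put $\psi=|G-F|/|f|$ and $h=g/f-1\in\cN$, so that
$|h|\le\psi$ and $h(0)$ is real. Let $q$ be outer, with
$|q|^2=1/(1+\psi^2)$ and $q(0)=e^{-\mathcal E/2}$. Then $qh\in H_\infty$, and
$$\|qh\|^2\le\mathcal E,\qquad\|q-q(0)\|^2\le1-q(0)^2\le\mathcal E,\qquad
|h(0)|\le\sqrt{\mathcal E}\,e^{\mathcal E/2}<0.4.$$
By \eqref{detH}, the quantity $D$ of Lemma 2 satisfies
\begin{align*}
D&\le\int\log(1+\psi^2+\operatorname{Re}h)-\log(1+h(0))\\
&\le\mathcal E+\operatorname{Re}\int\bar q\,(qh)-\log(1+h(0))
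\le2\mathcal E+q(0)^2h(0)-\log(1+h(0)).
\end{align*}
In the last step we split $\bar q=q(0)+(\bar q-q(0))$ and used the
Cauchy--Schwarz inequality. Since $x-\log(1+x)\le x^2$ for $|x|\le1/2$, we
obtain $D\le2\mathcal E+0.4\,\mathcal E+e^{1/8}\mathcal E\le4\mathcal E$.
Lemma 2 now gives {\bf(b)}.

\section{Error of the Complete Method}

\noindent{\em Proof of Theorem 2} {\bf(a)}.
Let $\tilde M$ be obtained from $M$ by replacing each $\xi_m$ with
$\xi_m-\eta_mV_{m-1}^*$. Then $\Delta=\tilde M-M$ is strictly lower triangular
and $\|\Delta\|=\tau$. Put $G_m=F[\zeta_m-\eta_m,f_m]$. By \eqref{alg} and
Lemma 1,
$$\tilde M_{[m]}V_m=\diag\big(\tilde M_{[m-1]}V_{m-1},1\big)\,G_mU_{G_m}.$$
Here $G_mU_{G_m}\in H_2$, and its first $m-1$ rows are bounded. By induction,
\begin{equation}\label{back}
\tilde M\hat U\in H_2.
\end{equation}
The determinant of $\tilde M\hat U$ is $f_1\cdots f_r$. So there is a constant
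unitary $C$ with $(\tilde M\hat U)(0)C>0$, and $\det C=1$.

Apply Lemma 2 to $M,U$ and $\tilde M,\hat UC$. The matrix $E=M^{-1}\Delta$ is
nilpotent, so Lemma 3 gives
$$D=\int\log\det\frac{I+(I+E)(I+E)^*}2\le6\int\log\det(I+EE^*)
=6\int\log\frac{\det(S+\Delta\Delta^*)}{\det S}.$$
The first row of $\Delta$ vanishes, so the last integral is at most
$\cC_{S'}(\tau^2)$. This proves the estimate, with an explicit choice of $C$.

The first $m-1$ rows of $U_{P_{N_m}F_m}$ have frequencies in $[0,N_m]$, and
its last row has frequencies in $[-N_m,0]$. By induction,
\begin{equation}\label{spec}
V_m\text{ has frequencies in }
\big[-\max\nolimits_{j\le m}N_j,\ N_2+\dots+N_m\big].
\end{equation}
For graded orders, $(P_{\ge-N}\xi_m)V_{m-1}$ therefore has no frequency below
$-N_m$. Hence $\|\eta_m\|\le\|P_{<-N}\xi_m\|$, and $\tau\le\varepsilon_N$.
\qed

\begin{remark}
{\rm Let $U^{(m)}=M_{[m]}^{-1}(S_{[m]})^+$, and let $\err_m$ be the error of
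the method for $S_{[m]}$, whose output is $V_m$. For arbitrary orders and any
constant unitary $C$,
\begin{equation}\label{rec}
\|\eta_m\|\le\|P_{<-N_m}(\xi_mU^{(m-1)})\|+\|\xi_m(V_{m-1}C-U^{(m-1)})\|.
\end{equation}
Induction on $m$, with Theorem 2 {\bf(a)} and dominated convergence, shows
that $\tau\to0$ whenever all the orders tend to infinity.}
\end{remark}

Theorem 2 uses only the size of the discarded tails. The next estimate also
uses their location. Let $\kappa_l$ be the maximum of the operator norm of
$S^+(z)^{-1}$ over $|z|\le1-1/l$.

\begin{proposition}
For every $S$ and all orders, with $n=\max N_m$,
$$\err\le4K_r\Big(\kappa_{2n}\tau+
\sum_{j\ge1}\kappa_{2^{j+1}n}\,\varepsilon_{2^{j-1}n}\Big).$$
\end{proposition}

\begin{proof}
We may assume that the series converges. Put $W=U^*\hat U$, so that
$S^+W=\hat S^+$. Write $P_{<0}\hat S^+=\sum_{j\ge0}R_j$, where $R_0$ has
frequencies in $[-2n,0)$ and $R_j$, $j\ge1$, has frequencies in
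$[-2^{j+1}n,-2^jn)$. By \eqref{back}, $\|R_0\|\le\|\Delta\hat U\|=\tau$. By
\eqref{spec}, $\|R_j\|\le\varepsilon_{(2^j-1)n}\le\varepsilon_{2^{j-1}n}$ for
$j\ge1$.

Let $X_j$ be the principal part of $S^+(z)^{-1}R_j(z)$ at $z=0$. Then
$S^+X_j-R_j\in H_2$. With $l=2^{j+1}n$, Parseval's identity on the circle
$|z|=1-1/l$ gives
$$\|X_j\|\le\kappa_l(1-1/l)^{-l}\|R_j\|\le4\kappa_l\|R_j\|.$$
Thus $X=\sum X_j$ converges in $L_2$, and $S^+(W-X)\in H_1$. It follows that
$W-X\in\cN\cap L_2=H_2$, that is, $P_{<0}W=X$. Now apply Lemma 4.
\end{proof}

Suppose that $S\ge c\operatorname{dist}(t,Z)^{2k}I$, and put
$\Pi(z)=\prod_{\omega\in Z}(1-\bar\omega z)$. Then
$\Pi^k(S^+)^{-1}\in\cN\cap L_\infty=H_\infty$. Since
$|\Pi(z)|\ge c(1-|z|)$ in the disc,
\begin{equation}\label{kappa}
\kappa_l\le Kl^k.
\end{equation}

\smallskip
\noindent{\em Proof of Theorem 3} {\bf(a)}.
By \eqref{spec}, $\hat U\in\cP_L$, which gives the lower bound. Since
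$M=S^+U^*$ and $S^+$ is analytic,
\begin{equation}\label{tailU}
\varepsilon_N=\|P_{<-N}(S^+P_{<-N}U^*)\|\le\|S\|_\infty^{1/2}\|P_{>N}U\|.
\end{equation}
Also $\cC_S(\delta)\le\|S^{-1}\|_\infty\delta$ by \eqref{cap}. Theorem 2
{\bf(a)} now gives the upper bound. \qed

\smallskip
\noindent{\em Proof of the upper bound in Theorem 3} {\bf(b)}.
The case $k=0$ follows from $\cC_S(\delta)\le\Lambda\delta$. For $k>0$, the
integral in \eqref{cap} is at most
$K\int_0^\infty\log^+(\Lambda\lambda x^{-2k})\,dx\le K\lambda^{1/(2k)}$.
Choosing $\lambda=\delta^{2k/(2k+1)}$, we get
$\cC_S(\delta)\le K\delta^{1/(2k+1)}$. So $\err\le KN^{-s/(2k+1)}$ by Theorem
2 {\bf(a)}. If $s>k$, then Proposition 1 and \eqref{kappa} also give
$\err\le KN^{k-s}$. The exponent $\gamma$ is the larger of the two. \qed

\smallskip
\noindent{\em Proof of the upper bound in Theorem 3} {\bf(c)}.
For $j<i$, put $\Gamma_{ij}=(s_{i1},\dots,s_{ij})S_{[j]}^{-1}$. The identity
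$S=MM^*$ shows that the first $j$ entries of the $i$th row of $M$ form the row
$\Gamma_{ij}M_{[j]}$. Consequently, $M_{ij}$ is the last entry of
$\Gamma_{ij}f_j$, and
$$\xi_mU^{(m-1)}=\Gamma_{m,m-1}(S_{[m-1]})^+.$$
Each of these functions is bounded and has the form $\Gamma h$, where
$h\in H_\infty$ and $\Gamma$ is holomorphic in $\rho<|z|<1$ and meromorphic
near $\T$.

Split the Laurent series of $\Gamma$ in this annulus as $\Gamma^-+\Gamma^+$.
Here $\Gamma^-$ is holomorphic in $|z|>\rho$, while $\Gamma^+$ is holomorphic
in the disc and meromorphic near $\T$. Then $\Gamma^+h\in\cN\cap L_2=H_2$.
Hence, for every $\varrho\in(\rho,1)$,
$$\|P_{<-n}(\Gamma h)\|\le\|h\|_\infty\|P_{<-n}\Gamma^-\|=O(\varrho^n).$$
So $\varepsilon_n=O(\varrho^n)$, and \eqref{rec} gives
$\|\eta_m\|\le K(\varrho^N+\err_{m-1})$.

Each $\det S_{[m]}$ has finitely many zeros on $\T$, all of finite order. Thus
\eqref{kappa} holds for $S_{[m]}$ with some $k$, and Proposition 1 yields
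$$\err_m\le KN^k\big(\varrho^N+\err_1+\dots+\err_{m-1}\big),\qquad\err_1=0.$$
The bound follows by induction. Finally, the zeros of the $\det S_{[m]}$ are
isolated, so a suitable $\rho<1$ exists for every real-analytic $S$. \qed

\begin{remark}
{\rm Suppose that $S$ is positive definite everywhere and H\"older smooth of
order $s>0$. Then the $\Gamma_{ij}$ have the same smoothness, so
$\|P_{<-N}\Gamma_{ij}\|=O(N^{-s})$. By \eqref{rec} and Theorem 2 {\bf(a)},
$\err=O(N^{-s})$ for any orders $N_m\ge N$.}
\end{remark}

\section{Examples and Lower Bounds}

The lower bounds in Theorems 1 and 2 come from a tail placed at a very high
frequency.

\begin{lemma}
Let $M'$ be the triangular factor of a spectral density $S'$, and let $p$ be a
column of trigonometric polynomials. Put
$$M_n=\begin{pmatrix}1&0\\ t^{-n}p&M'\end{pmatrix},$$
and let $u_n$ be the first row of $(M_nM_n^*)^+$. Then
$$\limsup_{n\to\infty}|u_n(0)|^2\le e^{-\mathcal I(p)},\qquad
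\mathcal I(p)=\int\log\big(1+p^*(S')^{-1}p\big).$$
\end{lemma}

\begin{proof}
Let $a$ be an analytic polynomial with $a(0)=1$, and let $h$ be a row of
trigonometric polynomials. For large $n$, the row $v=(a,t^nh)$ is analytic and
$v(0)=(1,0,\dots,0)$. Hence
$$|u_n(0)|^2\le\|v(M_nM_n^*)^+\|^2=\|vM_n\|^2
=\int\big(|a+hp|^2+hS'h^*\big).$$
Trigonometric polynomials are dense in $L_2$ with the matrix weight
$S'+pp^*$. So the infimum over $h$ is the integral of the pointwise minimum,
namely $\int|a|^2w$ with $w=1/(1+p^*(S')^{-1}p)$. By Szeg\H{o}'s theorem
\cite[Ch.~IV]{G}, the infimum of this over $a$ is $\exp\int\log w$.
\end{proof}

If $S'$ has size $r-1$, then
\begin{equation}\label{rankone}
\sup\{\mathcal I(p):\|p\|^2\le\delta\}\ge\cC_{S'}(\delta)/(r-1).
\end{equation}
Indeed, given an admissible $\Phi$, let $p_0$ be $\sqrt{\tr\Phi}$ times a
measurable unit eigenvector of $S'$ for its least eigenvalue. Then
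$\det(S'+\Phi)/\det S'\le(1+p_0^*(S')^{-1}p_0)^{r-1}$. Now take Fej\'er means
of $p_0$ and apply Fatou's lemma.

\smallskip
\noindent{\em Proof of Theorem 2} {\bf(b)}.
The density $S=M_nM_n^*$ has Schur complement $S'$. For large $n$, every step
of \eqref{alg} discards the corresponding entry of $t^{-n}p$ entirely. So, by
induction, each $V_m$ is the same as for $\diag(1,M')$ and has the form
$\diag(1,V')$. In particular, $\tau^2=\tau_0^2+\|p\|^2$, and the first row of
$\hat U$ is constant. The first row of $U$ is $u_n$. Therefore
$\err^2\ge2-2|u_n(0)|$, and it remains to apply Lemma 5 and \eqref{rankone}.
\qed

\smallskip
\noindent{\em End of the proof of Theorem 1.}
Let $m=2$ and $F=F[t^{-n}p,f]$. For large $n$ we have $U_{P_NF}=I$. Since
$U_F$ takes values in $SU(2)$, both singular values of $c_0(U_F)$ equal
$|u_n(0)|$. By \eqref{dist}, $\|U_F-I\|^2\ge4-4|u_n(0)|$. Lemma 5 and
\eqref{rankone} give the lower bound in {\bf(c)}. For $m>2$, use
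$\diag(I_{m-2},F)$. When $f=1$, the lower bound equals
$4(1-(1+\delta)^{-1/2})\sim2\delta$ as $\delta\to0$. So the constant $2$ in
{\bf(a)} cannot be reduced. \qed

\smallskip
\noindent{\em Proof of the lower bound in Theorem 3} {\bf(b)}.
After a rotation, we may assume $1\in Z$. It suffices to treat $r=2$ and then
append an identity block. Put $f=(1-t)^k$, $J=\lceil k\rceil$, and
$$l=\min\big\{n,\lceil n^{2s/(2k+1)}\rceil\big\},\qquad
w=\frac{(1-t^l)^{J+1}}{l(1-t)},\qquad
\lambda=\tfrac12\min\{l^{-k},\,l^{1/2}n^{-s}\},$$
$$\zeta=\lambda\,t^{-n-(J+1)l}w,\qquad\phi=\zeta/f.$$
We have $|w/f|\le2l^k$ and $\|w\|\le2^Jl^{-1/2}$. Hence $|\phi|\le1$ and
$\|\zeta\|\le2^Jn^{-s}$. The frequencies of $\zeta$ lie in $[-(J+2)n,-n)$.
Therefore $M=F[\zeta,f]$ and $M_0=F[0,f]$ both define members of the class
when $\Lambda$ is large, and their coefficients of index $j\ge-n$ agree.

For $j<l$, the $j$th Taylor coefficient of $w/f$ is
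$l^{-1}\binom{j+k}{j}\ge c\,l^{-1}(j+1)^k$. Thus
$$\|P_{<0}\phi\|\ge c\lambda l^{k-1/2}
\ge c\min\{l^{-1/2},\,l^kn^{-s}\}\ge cn^{-\gamma}.$$
Since $M=\diag(1,f)F[\phi,1]$, the factor $U$ for $M$ equals $U_{F[\phi,1]}$
up to a constant unitary matrix. Let $u$ be its first row, which is also the
first row of $S^+$. The second row of $U$ has no positive frequencies. So
\eqref{tailU}, applied to $F[\phi,1]$ with $N=0$, gives
$\|P_{<0}\phi\|\le2\|P_{>0}u\|$.

For $M_0$, the corresponding row is $(1,0)$. The method returns the same first
row $\hat u$ of $\hat U$, and of $\hat S^+$, for both inputs. For any constant
unitary $C$ and $C_0$,
$$cn^{-\gamma}\le\|P_{>0}u\|\le\|\hat uC-u\|+\|P_{>0}\hat u\|
\le\|\hat uC-u\|+\|\hat uC_0-(1,0)\|.$$
So one of the two errors is at least $cn^{-\gamma}/2$. Finally, \eqref{spec}
shows that \eqref{alg} uses only the coefficients $c_j(M)$ with $j\ge-L$. \qed

\smallskip
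For equality in Theorem 3 {\bf(c)}, take $M=F[(t-\rho)^{-1},1]$. Then
\eqref{tailU} and $\hat U\in\cP_N$ give $\err\ge c\,\varepsilon_N\ge c\rho^N$.

The test matrix of \cite[Sect.~7]{JLE} has $s_{11}=2z^{-1}+6+2z$, and its
determinant has two double zeros on $\T$. Theorem 3 {\bf(c)} applies to it
with $\rho=(3-\sqrt5)/2\approx0.382$, which is determined by $s_{11}$ alone.

\section{Conclusion}

The Janashia--Lagvilava method converges, for every spectral density, at a
rate given by the capacity of the density. The rate is sharp for fixed matrix
size, and the upper bound does not depend on that size. As in \cite{JLE}, the
triangular factor $M$ and the arithmetic are taken to be exact. We do not
claim that the constants $16$, $64$ and $96$ are best possible. For singular
densities of finite smoothness and $r\ge3$, the minimax exponent is proved for
graded orders only; we have not determined the exponent for equal orders.

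\section{Appendices}

{\bf A. Divergence almost everywhere.}
We prove Theorem 4. Its mechanism is the logarithmic growth of a conjugate
function under the partial sums of modulated bumps. This is the mechanism of
Denisov's counterexample for the $SU(1,1)$ nonlinear Fourier transform
\cite{D}; see also \cite{MTT}. The truncation here is a different one, since
it acts on the ordinary Fourier series of $\zeta$. Write $F_\phi=F[\phi,1]$
and $U_\phi=U_{F_\phi}$.

\smallskip
{\em Step 1.} Fix $\phi\in\cP_d$ with $d\ge1$. Let $p$ be a trigonometric
polynomial with $|p|\le\mu\le1$, and let $a=a[p]$ be the outer function with
$|a|^{-2}=1+|p|^2$ and $a(0)>0$. Put $\phi_n=\phi+t^{-n}p$. We claim that
\begin{equation}\label{asym}
U_{\phi_n}=\diag(a,\bar a)U_\phi+Q_n+Q_n',\qquad|Q_n|\le K\mu,\qquad
\|Q_n'\|\to0
\end{equation}
as $n\to\infty$, where $K$ depends only on $\phi$.

Consider the $SU(2)$-valued function
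$$T_n=\begin{pmatrix}a&\overline{ap}\,t^n\\-ap\,t^{-n}&\bar a\end{pmatrix}.$$
Direct multiplication gives
$$F_{\phi_n}T_n=F_\phi\begin{pmatrix}a&\overline{ap}\,t^n\\0&1/a\end{pmatrix}
=\diag(a,1/a)F_{\phi a^2}+t^nR,$$
where $R$ is bounded and independent of $n$. So
$\|P_{<0}(F_{\phi_n}T_nU_{\phi a^2})\|\to0$. The functions
$(F_{\phi_n}U_{\phi_n})^{-1}$ are uniformly bounded in $H_\infty$. Multiplying
by them on the left, we get $\|P_{<0}(U_{\phi_n}^*T_nU_{\phi a^2})\|\to0$. By
Lemma 4, there are constant unitary matrices $C_n$ such that
\begin{equation}\label{Cn}
\|U_{\phi_n}-T_nU_{\phi a^2}C_n\|\to0.
\end{equation}
We have $\|a-1\|^2\le2(1-a(0))\le\mu^2$, so $\|T_n-I\|\le2\mu$. By Theorem 1
{\bf(a)}, both $\|U_{\phi_n}-U_\phi\|$ and $\|U_{\phi a^2}-U_\phi\|$ are at
most $K\mu$. Hence $|C_n-I|\le K\mu+o(1)$. By Lemma 1, $U_{\phi a^2}$ and
$U_\phi$ lie in $\cP_d$, so $|U_{\phi a^2}-U_\phi|\le K\mu$ pointwise. Also
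$|T_n-\diag(a,\bar a)|\le\sqrt2\,\mu$. Now \eqref{asym} follows from
\eqref{Cn}.

\smallskip
{\em Step 2.} Fix $\mu,\delta\in(0,1)$. We find trigonometric polynomials
$p_1,\dots,p_J$ with $|p_j|\le\mu$ such that $\max_j|a[p_j]-1|>1$ outside a
set of measure less than $\delta$.

For $0<x<2\pi$, let $a^x$ be the outer function with $a^x(0)>0$ and
$|a^x(e^{i\theta})|^{-2}=1+\mu^2\mathbf 1_{(0,x)}(\theta)$. Its argument is a
nonzero constant multiple of
$$\log\big|\sin(\theta/2)/\sin((\theta-x)/2)\big|.$$
For fixed $\theta\in(0,2\pi)$, this is continuous and unbounded in
$x\in(0,\theta)$. So $\operatorname{Re}a^x(e^{i\theta})<0$ for some rational
$x$. Hence there are points $0=x_0<x_1<\dots<x_J<2\pi$ such that
$\max_{j\ge1}|a^{x_j}-1|>1$ outside a set of measure less than $\delta$.

Let $\chi_i\in\cP_\nu$ be the Fej\'er mean of the indicator of
$(x_{i-1},x_i)$, and put
$$p_j=\mu\sum_{i=1}^jt^{-3\nu i}\chi_i.$$
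Then $|p_j|\le\mu$, and $|p_j|\to\mu\mathbf 1_{(0,x_j)}$ a.e.\ as
$\nu\to\infty$. Conjugation is bounded on $L_2$, so $a[p_j]\to a^{x_j}$ in
measure. Any sufficiently large $\nu$ therefore works.

\smallskip
{\em Step 3.} Given $\phi\in\cP_d$ and $\delta\in(0,1)$, choose
$\mu\le\delta$ so that $K\mu\le1/5$ in \eqref{asym}. Take $p_1,\dots,p_J$ from
Step 2, and put $\phi'=\phi+t^{-n}p_J$ with $n>d$. Then
$|\phi'-\phi|\le\delta$ and $P_d\phi'=\phi$. Moreover,
$P_N\phi'=\phi+t^{-n}p_j$ for $N=n+3\nu j+\nu$. Note that
$|\diag(a,\bar a)U_\phi-U_\phi|=\sqrt2\,|a-1|$. So, if $n$ is large,
\eqref{asym} applied to each $p_j$ gives
$$\max_{N>d}|U_{P_N\phi'}-U_\phi|\ge\sqrt2-\tfrac25>1$$
outside a set of measure less than $2\delta$.

Start from $\phi=0$ and repeat this construction with
$\delta=2^{-1},2^{-2},\dots$, each time taking $d$ larger than the degree
reached so far. The resulting polynomials converge uniformly to a continuous
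function $\zeta$, and each of them is a partial sum of its Fourier series. By
the Borel--Cantelli lemma, the sequence $U_{P_N\zeta}(t)$ is not Cauchy for
almost every $t$. \qed

\medskip
{\bf B. Nearly analytic unitary matrix functions.}
We prove Lemma 4. Put $E=P_{<0}W$, $A=W-E$ and $\delta=\|E\|$. By M.~Riesz's
theorem, $A\in H_p$ for all $p<\infty$, so $\det A\in H_1$. Let $q$ be outer,
with $q(0)>0$ and $|q|=(1+|E|^2)^{-r/2}$. Then $1-q(0)\le r\delta^2/2$ and
$\|q-1\|^2\le2(1-q(0))\le r\delta^2$. Since $\det W=1$,
$$\det A=\det(I-W^*E)=1-\tr W^*E+R,\qquad|qR|\le K|E|^2,$$
where $K$ depends only on $r$. We have $\int\tr W^*E=\delta^2$ and
$|\tr W^*E|\le\sqrt r\,|E|$. Hence
$|\int q\tr W^*E|\le(1+r)\delta^2$, and
$$|\det A(0)|\ge|q(0)\det A(0)|=\Big|\int q\det A\Big|\ge1-K\delta^2.$$
The matrix $A(0)=c_0(W)$ is a contraction, so each of its singular values is
at least $|\det A(0)|$. By \eqref{dist}, $\min_C\|W-C\|^2\le2rK\delta^2$. \qed

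\begin{thebibliography}{99}

\bibitem{ABOT} M.~Alexis, L.~Becker, D.~Oliveira e Silva, and C.~Thiele,
An $SU(2n)$-valued nonlinear Fourier transform, arXiv:2601.03987.

\bibitem{B} S.~Barclay, Continuity of the spectral factorization mapping,
{\em J. London Math. Soc.} 70 (2004), 763--779.

\bibitem{D} S.~A.~Denisov, Pointwise behavior of $SU(1,1)$ nonlinear Fourier
transform, arXiv:2605.25108.

\bibitem{EF} L.~Ephremidze and N.~Fujii, On the estimation of the convergence
rate in the Janashia--Lagvilava spectral factorization algorithm,
arXiv:0711.2554.

\bibitem{EJL} L.~Ephremidze, G.~Janashia, and E.~Lagvilava, On approximate
spectral factorization of matrix functions, {\em J. Fourier Anal. Appl.} 17
(2011), 976--990.

\bibitem{ESaS} L.~Ephremidze, F.~Saied, and I.~Spitkovsky, On the
algorithmization of Janashia--Lagvilava matrix spectral factorization method,
{\em IEEE Trans. Inform. Theory} 64 (2018); arXiv:1606.04909.

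\bibitem{ESS} L.~Ephremidze, E.~Shargorodsky, and I.~Spitkovsky, Quantitative
results on continuity of the spectral factorization mapping, {\em J. London
Math. Soc.} 101 (2020); arXiv:1804.00039.

\bibitem{G} J.~B.~Garnett, {\em Bounded Analytic Functions}, Springer, 2007.

\bibitem{JL} G.~Janashia and E.~Lagvilava, A method of approximate
factorization of positive definite matrix functions, {\em Studia Math.} 137
(1999), 93--100.

\bibitem{JLE} G.~Janashia, E.~Lagvilava, and L.~Ephremidze, A new method of
matrix spectral factorization, {\em IEEE Trans. Inform. Theory} 57 (2011),
2318--2326. Numbering refers to arXiv:0909.5361.

\bibitem{Li} R.-C.~Li, Relative perturbation bounds for the unitary polar
factor, {\em BIT} 37 (1997), 67--75.

\bibitem{MTT} C.~Muscalu, T.~Tao, and C.~Thiele, A counterexample to a
multilinear endpoint question of Christ and Kiselev, {\em Math. Res. Lett.} 10
(2003), 237--246.

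\bibitem{Sh} C.~E.~Shannon, Communication in the presence of noise,
{\em Proc. IRE} 37 (1949), 10--21.

\bibitem{Sra} S.~Sra, Positive definite matrices and the S-divergence,
{\em Proc. Amer. Math. Soc.} 144 (2016), 2787--2797.

\bibitem{WEGV} Y.~Wang, L.~Ephremidze, R.~Garc\'{\i}a Reyes, and
P.~Valdes-Sosa, Exponential speedup of the Janashia--Lagvilava matrix spectral
factorization algorithm, arXiv:2503.02553.

\bibitem{WM} N.~Wiener and P.~Masani, The prediction theory of multivariate
stochastic processes, I, {\em Acta Math.} 98 (1957), 111--150.

\end{thebibliography}

\end{document}
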